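\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rem}{\mathcal{R}}
\renewcommand{\div}{\operatorname{div}}

\title{Sharp stability of the Penrose inequality in extrinsic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Eichmair and T.~Koerber have shown that the exterior mass $m$ of a mean convex asymptotically flat surface $S\subset\R^3$ with outermost free boundary minimal surface $D$ is at least $\sqrt{|D|/\pi}$. We strengthen their inequality to
$$
m\geq \sqrt{\frac{|D|}{\pi}}\,\big(1+c\,\alpha^2\big).
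$$
Here $\alpha$ is a local varifold distance from the exterior part of $S$ to a half-catenoid, and $c>0$ does not depend on $S$. The exponent $2$ is optimal. The result holds in every dimension, allows arbitrary additional ends, and needs neither curvature bounds nor a rate of decay.
\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality of G.~Huisken and T.~Ilmanen \cite{HI} and H.~Bray \cite{Bray} bounds the mass of an isolated gravitational system from below in terms of the area of its horizon. G.~Huisken proposed a counterpart for mean convex surfaces in $\R^3$, in which the catenoid takes the place of the Schwarzschild manifold; see A.~Volkmann's thesis \cite{Volkmann}. This conjecture is now a theorem of M.~Eichmair and T.~Koerber.

\begin{thm}[\cite{EK}]\label{EK}
Let $S\subset\R^3$ be an asymptotically flat support surface of exterior mass $m$ that is mean convex outside its outermost free boundary minimal surface $D$. Then $m\geq\sqrt{|D|/\pi}$. Equality forces the part of $S$ outside $D$ to be a half-catenoid.
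\end{thm}

Theorem \ref{EK} does not say whether a surface that almost attains equality is close to a half-catenoid. In this paper, we show that it is, and we find the optimal rate in every dimension.

To state the result, let $n\geq2$. We write $x=(y,z)\in\R^n\times\R$, $e=(0,1)$, and $\T v=Dv/\sqrt{1+|Dv|^2}$, and we denote the volume of the unit ball of $\R^n$ by $\omega_n$. Let $S\subset\R^{n+1}$ be a smooth connected properly embedded hypersurface without boundary, and let $M$ be a component of its complement. Let $\nu(S)$ be the normal pointing out of $M$ and $H(S)$ its tangential divergence. We say that $S$ has an \emph{asymptotically flat end} if there are $r_0>0$ and $\psi\in C^\infty(\R^n)$ with $D\psi=o(1)$ at infinity such that
$$
M_\infty=\{x:z>\psi(y)\text{ and }|x|>r_0\}
$$
is a component of $M\setminus\bar B_{r_0}$. Nothing is assumed about the other components.

A \emph{horizon} is a smooth compact embedded minimal hypersurface $D\subset\bar M$, possibly empty or disconnected, that meets $S$ orthogonally along $\partial D=D\cap S$ and is the boundary in $M$ of an open set $M'\supset M_\infty$ lying on one side of it. If $D=\emptyset$, then $M'=M$. We put $S'=S\cap\bar M'$ and assume that $H(S)\geq0$ on $S'$. As $H(S)=\div\T\psi$ on the end, the \emph{exterior mass}
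$$
m=\lim_{r\to\infty}\frac{1}{n\,\omega_n\,r}\int_{\{|y|=r\}}\langle y,\T\psi\rangle
$$
exists in $(-\infty,\infty]$.

A set $F\subset M'$ of locally finite perimeter is \emph{admissible} if it agrees with $M_\infty$ outside a bounded set. Its reduced boundary consists of $\Sigma(F)=\partial^*F\cap M$ and $S(F)=\partial^*F\cap S$. Thus $\Sigma(F)$ separates the asymptotically flat end from $D$ and from all other ends, and $S(F)$ is the part of $S$ outside $\Sigma(F)$. The \emph{neck area} and the \emph{neck radius} are
$$
a=\inf\{|\Sigma(F)|:F\text{ is admissible}\}\qquad\text{and}\qquad r_S=(a/\omega_n)^{1/n}.
$$

The model, which has $m=r_S=1$, is the half-catenoid
\begin{equation}\label{catenoid}
\Cat=\{(R(t)\,\theta,\zeta(t)):t\geq0,\ \theta\in\mathbb S^{n-1}\},\qquad R(t)=\cosh((n-1)\,t)^{\frac1{n-1}},\qquad \zeta(t)=\int_0^tR^{2-n}.
\end{equation}
Its normal $\nu(\Cat)$ points away from the axis. Given $\rho\geq2$ and a subset $\Gamma$ of an oriented hypersurface, let
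$$
d_\rho(\Gamma,\Cat)=\sup_g\left|\int_\Gamma g(x,\nu(\Gamma))-\int_\Cat g(x,\nu(\Cat))\right|,
$$
where $g$ ranges over the $1$-Lipschitz functions on $\R^{n+1}\times\mathbb S^n$ that vanish for $|x|\geq\rho$. This is the usual Lipschitz distance between oriented varifolds in $B_\rho$. It compares positions, normals, and areas. If $a>0$, we define the \emph{asymmetry} of $S$ by
$$
\alpha_\rho=\inf\left\{\sqrt{\frac{|\Sigma(F)|}{a}-1}+d_\rho\left(\frac{S(F)-q}{r_S},\Cat\right):F\text{ is admissible and }q\in\R^{n+1}\right\}.
$$
So $\alpha_\rho$ is small if $S$ is close to a half-catenoid outside a cut of almost least area. Our main result is the following.

\begin{thm}\label{main}
For all $n\geq2$ and $\rho\geq2$, there is $c=c(n,\rho)>0$ with the following property. Let $S\subset\R^{n+1}$ have an asymptotically flat end and a possibly empty horizon $D$. Suppose that $H(S)\geq0$ on $S'$ and that $a>0$. Then
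\begin{equation}\label{main inequality}
m\geq\left(\frac{a}{\omega_n}\right)^{\frac{n-1}{n}}\big(1+c\,\alpha_\rho^2\big).
\end{equation}
If $m=r_S^{n-1}$, then, after a translation, $S'$ contains $r_S\,\Cat$ and $M'$ contains the solid half-catenoid that it bounds together with a flat disk.
\end{thm}

The power of the asymmetry in \eqref{main inequality} cannot be lowered.

\begin{thm}\label{optimal}
For every $n\geq2$, there are $C>1$ and hypersurfaces $S_\epsilon$ as in Theorem \ref{main}, defined for small $\epsilon>0$ and with only one end, such that $m\leq r_S^{n-1}(1+C\,\epsilon^2)$ and $\alpha_\rho\geq\epsilon/C$ for all $\rho\geq2$.
\end{thm}

\begin{rema}
In the setting of Theorem \ref{EK}, our $m$ is the exterior mass of \cite{EK}. Moreover, $a=|D|$, because an outermost $D$ has least area among the surfaces that enclose it; see \cite[Lemma 2.3]{Koerber}. So \eqref{main inequality} reads $m\geq\sqrt{|D|/\pi}\,(1+c\,\alpha_\rho^2)$. If $m=\sqrt{|D|/\pi}$, the flat disk in Theorem \ref{main} is a free boundary minimal surface. It is therefore $D$, and we recover the rigidity in Theorem \ref{EK}.
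\end{rema}

\begin{rema}
The cut in the definition of $\alpha_\rho$ is necessary. Attach a half-cylinder to $\partial\Cat$, smooth the resulting $C^{1,1}$ profile keeping $H\geq0$, and let $D$ be a low cross-section of the cylinder. Then $m/r_S^{n-1}$ can be arbitrarily close to $1$, while $S'$ contains a long tube.
\end{rema}

\begin{rema}
The estimate extends to the neck of $\Cat$ without a weight, but it is local at infinity. Note that, for $n=2$, catenoidal ends of different mass drift apart logarithmically. The proof does not give an explicit value of $c$.
\end{rema}

\begin{rema}
With $D=\emptyset$, Theorem \ref{main} applies to the top and bottom ends of a nonplanar complete embedded minimal surface in $\R^3$ of finite total curvature. It makes the characterization of the catenoid by flux and neck size in \cite{EK} quantitative.
\end{rema}

\subsection*{Outline of related results}
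Before \cite{EK}, A.~Volkmann \cite{Volkmann} had treated a class of graphs, and T.~Koerber \cite{Koerber} had proven $m\geq\sqrt{|D|/(2\pi)}$ for connected $D$. More recently, C.~Li \cite{Li} has replaced $|D|$ by the neck area for mean convex planar surfaces in $\R^3$ with finitely many ends, and has characterized equality. We have adopted this formulation. The inequalities in \cite{EK,Li} have no remainder term, and we know of no earlier stability result for them, even without a rate. We prove the inequality $m\geq r_S^{n-1}$ along the way because we need the precise form of its defect. The contribution of this paper is the remainder in \eqref{main inequality}.

The form of \eqref{main inequality} is modeled on the quantitative isoperimetric inequality of N.~Fusco, F.~Maggi, and A.~Pratelli \cite{FuMP}. For the stability of intrinsic mass inequalities, we refer to L.-H.~Huang and D.~Lee \cite{HL}, C.~Dong and A.~Song \cite{DS}, and C.~Dong \cite{Dong}. The idea of first excising a region with controlled boundary area goes back to \cite{HI}.

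\subsection*{Outline of our approach}
As in \cite{EK}, we sweep out $S$ by the boundaries of minimal capillary hypersurfaces $\Sigma_t$ that minimize the free energy. On $\Sigma_t$, we solve $\Delta u=n$ with zero boundary values and consider $f=\sqrt{|\nabla u|^2-2\,u}$. The function $f^2$ is the one used by H.~Weinberger \cite{Weinberger} for Serrin's problem. Our use of $u$ is related to A.~Ros' proof \cite{Ros} of the Heintze--Karcher inequality and to its quantitative versions \cite{CM,MP}. We show that $\partial\Sigma_t$ advances with speed at least $f$ at each point. This gives the monotonicity of the free energy mass of \cite{EK}, with a defect that measures how far $\Sigma_t$ is from a union of flat round disks.

This defect does not distinguish one disk from many. The main step is to rule out the latter possibility. We first show that $\Sigma_t$ is almost horizontal and that most of it is visible from above. We then observe that the visible parts of $S$ and $\Sigma_t$ form a mean convex graph of mass $m$. The edge along $\partial\Sigma_t$ contributes to the mean curvature of this graph. Where the edge is hidden, the border of the shadow contributes at least as much. As a result, $\Sigma_t$ almost attains equality in the isoperimetric inequality; see Proposition \ref{flux}.

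A theorem of N.~Fusco and V.~Julin \cite{FJ} and a Rellich identity then show that $\Sigma_t$ is close to a single disk. Finally, we align these disks using divergence-free vector fields. The monotonicity formula degenerates at $t=0$. To avoid a logarithmic loss there, we keep track of a small power gain in each estimate.

\section{Minimizers of the free energy}\label{sec:min}

In Sections \ref{sec:min}--\ref{sec:proof}, $S$ is as in Theorem \ref{main}. We may assume that $m<\infty$ and, by scaling, that $a=\omega_n$. The results that we quote are stated in Appendix \ref{appendix}. In this section, we construct the hypersurfaces $\Sigma_t$.

Let $\lambda=\lambda(t)=\tanh((n-1)\,t)$ and $\sigma=\sqrt{1-\lambda^2}$. With $R$ as in \eqref{catenoid},
$$
\sigma=R^{1-n},\qquad R'=\lambda\,R,\qquad \lambda'=(n-1)\,\sigma^2,\qquad \nu(\Cat)=\sigma\,\theta-\lambda\,e,
$$
and the area element of $\Cat$ is $R^n\,dt\,d\theta$. For $t>0$, the free energy of an admissible set is
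$$
J_t(F)=|\Sigma(F)|-\lambda\,W(F)\qquad\text{where}\qquad W(F)=|S(M_\infty)\setminus S(F)|-|S(F)\setminus S(M_\infty)|.
$$
The treatment of the other ends and the use of smallest minimizers in the next lemma follow \cite{Li}.

\begin{lem}\label{existence}
For every $t>0$, there is a smallest minimizer $F_t$ of $J_t$. It has positive distance from $D$. If $t<t'$, then $F_{t'}\subset F_t$. As $t'\searrow t$, we have $F_{t'}\to F_t$ in measure, $|\Sigma(F_{t'})|\to|\Sigma(F_t)|$, and $W(F_{t'})\to W(F_t)$.
\end{lem}

\begin{proof}
We describe three ways to improve an admissible set $F$.

First, let $b=z+\epsilon\sqrt{1+|y|^2}$, where $\epsilon>0$ and $\lambda^2(1+\epsilon^2)<1$. Let $X=Db/|Db|$ and $O=\{x\in M_\infty:b>b_0\}$. Then $\div X>0$ and $M_\infty\setminus O$ is bounded. For $b_0$ large, $\bar O$ is disjoint from $\bar B_{r_0}$ and $\langle X,\nu(S)\rangle<-\lambda$ on $S\cap\bar O$. By the divergence theorem,
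$$
J_t(F\cup O)\leq J_t(F)-\int_{O\setminus F}\div X.
$$

Second, move $D$ into $M'$ by a flow tangent to $S$ with initial normal speed $1+|x|^2$. This function is positive and strictly subharmonic on $D$, so the mean curvature becomes negative. On the thin collar $O'$ that is swept out, the unit normal $X$ of the leaves satisfies $\div X<0$ and $|\langle X,\nu(S)\rangle|<\lambda$. Hence
$$
J_t(F\setminus O')\leq J_t(F)+\int_{F\cap O'}\div X.
$$

Third, suppose that $O\subset F$ and $J_t(F)\leq J_t(O)$. The perimeter of $F\setminus O$ is at most $2\,|\Sigma(O)|/\lambda$, so its volume is at most some $v_0$ independent of $F$. Let $v(r)$ be the volume of $F\setminus(M_\infty\cup B_r)$. By the isoperimetric inequality, removing this set lowers $J_t$ by at least $\lambda\,v^{n/(n+1)}+2\,v'$ for almost every $r>r_0$. Let $r_1=r_0+2\,(n+1)\,v_0^{1/(n+1)}/\lambda$. Either $v(r_1)=0$ or this gain is positive for some $r<r_1$.

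It therefore suffices to minimize among sets with $O\subset F\subset(M_\infty\cup B_{r_1})\setminus O'$, and all minimizers satisfy these inclusions. For such sets and a large ball $B$,
\begin{equation}\label{coercive}
J_t(F)=\lambda\,|\partial^*F\cap B|+(1-\lambda)\,|\partial^*F\cap M|+\text{const}.
\end{equation}
Both terms are lower semicontinuous, so there is a minimizer $F_t$ with least volume in $B$. For $t\leq t'$, the submodularity of perimeter gives
$$
J_{t'}(F\cap F')+J_t(F\cup F')\leq J_t(F)+J_{t'}(F').
$$
It follows that $F_t$ is contained in every minimizer of $J_t$ and that $F_{t'}\subset F_t$. As $t'\searrow t$, the sets $F_{t'}$ form a minimizing sequence for $J_t$. Their union is thus a minimizer contained in $F_t$, so it equals $F_t$. Both terms in \eqref{coercive} must then converge.
\end{proof}

We take $F_t$ to be open, with $\partial F_t$ the closure of $\partial^*F_t$. Let $S_t=S\cap\partial F_t$, and let $\Sigma_t$ be the regular part of the closure of $\Sigma(F_t)$; see Theorem \ref{regularity}. It is a minimal hypersurface with boundary $\partial\Sigma_t\subset S$. Let $\nu$ be its normal pointing into $F_t$, $h$ its second fundamental form, $\mu$ its outward co-normal, and $k=\div_{\partial\Sigma_t}\mu$. On $\Sigma_t$, the operators $\nabla$, $\div$, and $\Delta$ are the tangential ones. We have
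\begin{equation}\label{angle}
\nu(S)=\sigma\,\mu-\lambda\,\nu\qquad\text{on }\partial\Sigma_t.
\end{equation}
Let $A(t)=|\Sigma_t|\geq\omega_n$ and $W(t)=W(F_t)$. For $t<t'$, we have $W(t')-W(t)=|S_t\setminus S_{t'}|$. Comparing $F_t$ with $F_{t'}$ shows that $A(t')-A(t)$ lies between $\lambda(t)$ and $\lambda(t')$ times this quantity. Hence, as measures,
\begin{equation}\label{dA}
dA=\lambda\,dW.
\end{equation}

Comparing $F_t$ with $F_t\setminus B_r(x)$, we see that $|\Sigma_t\cap B_r(x)|+\lambda\,|S_t\cap B_r(x)|\leq|F_t\cap\partial B_r(x)|$ for almost every $r$. With the isoperimetric inequality, this gives
\begin{equation}\label{density}
|\Sigma_t\cap B_r(x)|\leq C(n)\,r^n\qquad\text{and}\qquad|F_t\cap B_r(x)|\geq c(n)\,(\lambda\,r)^{n+1}\qquad\text{for all }x\in\bar F_t.
\end{equation}

Given $\epsilon\in(0,1)$, we may cover the singular set by finitely many balls $B_{r_i}(x_i)$ centered on it with $\sum r_i^{n-4+\epsilon}$ as small as we like. Let $\eta=\min_i\min\{1,(|x-x_i|/r_i-1)_+\}$, or $\eta=1$ if there are no singular points. We write $\eta\to1$ for a sequence of such cutoff functions along which the sum tends to zero. By \eqref{density}, $\int_{\Sigma_t}|\nabla\eta|^2\to0$. Consequently,
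$$
\int_{\Sigma_t}\div X=\int_{\partial\Sigma_t}\langle X,\mu\rangle
$$
for every locally Lipschitz $X\in L^2(\Sigma_t,\R^{n+1})$ such that $\div X$ is integrable and $\langle X,\mu\rangle$ is integrable or nonnegative. An extension of $\nu(S)$ shows that $|\partial\Sigma_t|<\infty$. The field $X=x$ shows that every component of $\Sigma_t$ has boundary. The same cutoff functions extend Theorem \ref{brendle} to $\Sigma_t$. In particular,
\begin{equation}\label{iso}
|\partial O|\geq n\,\omega_n^{1/n}\,|O|^{\frac{n-1}n}
\end{equation}
for all $O\subset\Sigma_t$ of finite perimeter, where $\partial O$ includes the part of the boundary on $\partial\Sigma_t$.

\section{Monotonicity of the free energy mass and its defect}

In this section, we bound the speed of $\partial\Sigma_t$ from below and deduce that $R^{-n}A$ is nondecreasing. For $n=2$, this quantity is $\pi$ times the square of the free energy mass of \cite{EK}.

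There is a bounded solution $u\leq0$ of
$$
\Delta u=n\text{ in }\Sigma_t,\qquad u=0\text{ on }\partial\Sigma_t.
$$
It is obtained by exhaustion, using the barrier $(|x|^2-\sup_{\Sigma_t}|x|^2)/2$. It is unique, since the difference $w$ of two such solutions satisfies $\int\eta^2|\nabla w|^2\leq4\int w^2|\nabla\eta|^2$. Let
$$
f=\sqrt{|\nabla u|^2-2\,u}\qquad\text{and}\qquad Q=|\mathring\nabla^2u|^2+f^2\,|h|^2,
$$
where $\mathring\nabla^2u$ is the trace-free Hessian. By the strong maximum principle and the Hopf lemma, $f$ is positive and smooth. On a flat round disk, $f$ equals the radius. The Caccioppoli inequality and \eqref{density} give $\int_{\Sigma_t\cap B_r(x)}f^2\leq C\,r^{n-2}$ for $r\leq1$, with $C$ depending on $\Sigma_t$. By H\"older's inequality,
\begin{equation}\label{cutoff}
\int_{\Sigma_t}f^{2-\epsilon}\,|\nabla\eta|^2\leq C\sum r_i^{n-4+\epsilon}\to0\qquad\text{as }\eta\to1.
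\end{equation}
On $\partial\Sigma_t$, we have $\nabla u=f\,\mu$ and $n=\nabla^2u(\mu,\mu)+k\,f$. As $f\,\nabla f=\mathring\nabla^2u(\nabla u)$, it follows that
\begin{equation}\label{f boundary}
\int_{\partial\Sigma_t}f=n\,A(t)\qquad\text{and}\qquad\partial_\mu f+k\,f=n-1\quad\text{on }\partial\Sigma_t.
\end{equation}
By the Bochner formula and the Gauss equation, $\frac12\Delta f^2=|\mathring\nabla^2u|^2-|h(\nabla u)|^2$. Since both tensors are trace-free and $|\nabla u|\leq f$, we have $|\nabla f|^2\leq\frac{n-1}n|\mathring\nabla^2u|^2$ and $|h(\nabla u)|^2\leq\frac{n-1}nf^2|h|^2$. Therefore
\begin{equation}\label{f interior}
f\,(\Delta f+|h|^2f)\geq Q/n.
\end{equation}

As $t'\searrow t$, Theorem \ref{regularity} and the uniqueness of $u$ show that $\Sigma_{t'}$ and its function $f$ converge smoothly near each point of $\Sigma_t$. The total integrals $\int_{\partial\Sigma_{t'}}f=n\,A(t')$ converge as well. So $t\mapsto\int_{\partial\Sigma_t}f\,g(x,\nu,\mu)$ is right-continuous, and hence measurable, for every continuous $g$.

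We call $t>0$ \emph{regular} if $W$ is differentiable at $t$. Almost every $t$ is regular.

\begin{lem}\label{speed}
If $t$ is regular, there are $t_j\searrow t$ and a positive function $\varphi\in C^\infty(\Sigma_t)$ such that
\begin{equation}\label{jacobi}
\Delta\varphi+|h|^2\varphi=0\text{ in }\Sigma_t,\qquad\partial_\mu\varphi+k\,\varphi\geq n-1\text{ on }\partial\Sigma_t,
\end{equation}
and, for every continuous $g\geq0$ on $S$,
$$
\liminf_{j\to\infty}\frac1{t_j-t}\int_{S_t\setminus S_{t_j}}g\geq\int_{\partial\Sigma_t}g\,\varphi.
$$
\end{lem}

\begin{proof}
Let $\bar\mu=\sigma\,\nu+\lambda\,\mu$ be the co-normal of $\partial\Sigma_t$ that points into $S_t$. Consider a variation of $\Sigma_t$ with normal speed $\phi$ that keeps the boundary on $S$. The boundary moves with speed $\phi/\sigma$ in direction $\bar\mu$, and $\langle\nu,\nu(S)\rangle$ changes at the rate
\begin{equation}\label{linearized}
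-\sigma\,\partial_\mu\phi+\big(h(S)(\bar\mu,\bar\mu)+\lambda\,h(\mu,\mu)\big)\,\phi=-\sigma\,(\partial_\mu\phi+k\,\phi)+H(S)\,\phi;
\end{equation}
cp.~\cite[Appendix B]{EK}. The equality follows by taking the divergence of \eqref{angle} along $\partial\Sigma_t$.

Fix a flow that is tangent to $S$ and crosses $\Sigma_t$ with unit normal speed. Over each compact subset of $\Sigma_t$, and for $t'>t$ close to $t$, $\Sigma_{t'}$ is the graph along this flow of a function $w_{t'}\geq0$ that tends to zero smoothly. Subtracting the equations of the two hypersurfaces, we see that $w_{t'}/(t'-t)$ solves a linear elliptic equation with an oblique boundary condition. The coefficients converge smoothly to those of $\Delta+|h|^2$ and \eqref{linearized}, and the boundary data converge to $-\lambda'(t)$.

Since $W'(t)<\infty$, the integrals of these functions over compact subsets of $\partial\Sigma_t$ stay bounded. Every component of $\Sigma_t$ has boundary. The Harnack inequality and the Schauder estimates for oblique derivative problems \cite{Lieberman} thus give a subsequence that converges locally smoothly. We denote the limit by $\sigma\,\varphi$. Then $\varphi\geq0$ is a Jacobi field with $\partial_\mu\varphi+k\,\varphi=n-1+H(S)\,\varphi/\sigma$. It is positive by the strong maximum principle and this boundary condition. The last assertion follows by exhausting $\partial\Sigma_t$ with compact sets.
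\end{proof}

We define the \emph{defect} $\Lambda$ and, for regular $t$, the quantity $E$ by
$$
\Lambda(t)=W(t)-n\int_1^tA\qquad\text{and}\qquad E(t)=2\,n\,(n-1)\,\Lambda'(t).
$$
By Lemma \ref{speed} and \eqref{f boundary},
\begin{equation}\label{defect}
\int_{\partial\Sigma_t}(\varphi-f)\leq\Lambda'(t).
\end{equation}

\begin{lem}\label{comparison}
If $t$ is regular, then $f\leq\varphi$ on $\partial\Sigma_t$ and $\int_{\Sigma_t}Q\leq E(t)$.
\end{lem}

\begin{proof}
Let $w=\log(f/\varphi)$. By \eqref{jacobi}, $\div(f^2\nabla w)=f\,(\Delta f+|h|^2f)+f^2|\nabla w|^2$. Let $0<\epsilon\leq n^{-1/2}$. Using \eqref{f interior} and $|\nabla f|^2\leq Q$, we obtain
$$
\div(f^{2-\epsilon}\,\nabla w)\geq f^{-\epsilon}\left(\frac Q{2\,n}+\frac12\,f^2\,|\nabla w|^2\right).
$$
On $\partial\Sigma_t$, \eqref{f boundary} and \eqref{jacobi} give $f\,\partial_\mu w\leq(n-1)(1-f/\varphi)$. Let $\chi:\R\to[0,1]$ be Lipschitz and nondecreasing. We multiply by $\eta^2\chi(w)$, integrate by parts, and absorb the mixed term. This gives
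$$
\frac1{2\,n}\int_{\Sigma_t}\eta^2\,\chi(w)\,f^{-\epsilon}\,Q\leq(n-1)\int_{\partial\Sigma_t}\eta^2\,\chi(w)\,f^{1-\epsilon}\Big(1-\frac f\varphi\Big)+2\int_{\Sigma_t}f^{2-\epsilon}\,|\nabla\eta|^2.
$$
By \eqref{cutoff}, the last term vanishes as $\eta\to1$. The choice $\chi(w)=\min\{1,w_+\}$ shows that $f\leq\varphi$ on $\partial\Sigma_t$. Now choose $\chi=1$ and let first $\eta\to1$ and then $\epsilon\to0$. Since $f\,(1-f/\varphi)\leq\varphi-f$, the assertion follows from Fatou's lemma and \eqref{defect}.
\end{proof}

For $0<t<t'$ and continuous $g$ on $S$, let
$$
\Rem_{t,t'}(g)=\int_{S_t\setminus S_{t'}}g-\int_t^{t'}\int_{\partial\Sigma_\tau}f\,g\,d\tau.
$$

\begin{prop}\label{monotonicity}
If $g\geq0$, then $\Rem_{t,t'}(g)\geq0$. Moreover, $\Rem_{t,t'}(1)=\Lambda(t')-\Lambda(t)$ and
$$
d(R^{-n}A)=\lambda\,R^{-n}\,d\Lambda\geq0.
$$
\end{prop}

\begin{proof}
The function $\tau\mapsto\int_{S_t\setminus S_\tau}g$ is nondecreasing. By Lemmas \ref{speed} and \ref{comparison}, its derivative is at least $\int_{\partial\Sigma_\tau}f\,g$ almost everywhere. This proves the first claim. The others follow from \eqref{f boundary}, \eqref{dA}, and $R'=\lambda\,R$.
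\end{proof}

\section{The free energy mass at infinity}

In this section, we compare the limit of $R^{-n}A$ with $m$. We write
$$
\nu_z=\langle\nu,e\rangle,\qquad\mu_z=\langle\mu,e\rangle,\qquad s=-\langle\nu(S),e\rangle.
$$

\begin{lem}\label{divergence}
As $t\to\infty$, the sets $S_t$ leave every compact set. Moreover, $s\to1$ on $S_t$ and $\nu_z\to1$ on $\partial\Sigma_t$, uniformly.
\end{lem}

\begin{proof}
If the first claim fails, the decreasing closed sets $S_t$ have a common point $x$. Since $\lambda\to1$, the set $F_\infty=\bigcap_tF_t$ locally minimizes perimeter in $\R^{n+1}$ among subsets of $M'$. It has positive distance from $D$. By \eqref{density}, $x$ lies in the support of its perimeter measure. By Theorem \ref{white}, the intersection of this support with $S$ is open in $S$. As $S$ is connected, $S\subset\bar F_1$. This is false near any point of $\partial\Sigma_1$, which is nonempty since $a>0$.

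The other claims follow, since $S_1$ is a graph with slope $o(1)$ outside a compact set and $\nu_z\geq\lambda\,s-\sigma$ on $\partial\Sigma_t$.
\end{proof}

\begin{prop}\label{limit}
For all $t>0$, we have $\omega_n\leq R^{-n}A\leq\omega_n\,m^{n/(n-1)}$. In particular, $m\geq1$.
\end{prop}

\begin{proof}
For large $t$, we have $\Delta^Sz=H(S)\,s\geq0$ on $S_t$. We integrate over $S_t$ and use $\int_{\partial\Sigma_t}\mu=0$, Lemma \ref{divergence}, and \eqref{iso} to find
$$
n\,\omega_n\,m\geq\int_{\partial\Sigma_t}(\sigma\,\nu_z+\lambda\,\mu_z)\geq(1-o(1))\,R^{1-n}\,n\,\omega_n^{1/n}A^{\frac{n-1}n}.
$$
Both bounds now follow from Proposition \ref{monotonicity}, since $A\geq\omega_n$ and $R(0)=1$.
\end{proof}

From now on, we suppose that $m^{n/(n-1)}\leq1+\delta$ for some $\delta\in(0,1]$. Then
\begin{equation}\label{pinching}
\omega_n\leq R^{-n}A\leq(1+\delta)\,\omega_n\qquad\text{and}\qquad\int_0^\infty\lambda\,R^{-n}\,d\Lambda\leq\omega_n\,\delta.
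\end{equation}

\section{Tilt estimates}

In this section, we show that $\Sigma_t$ is almost horizontal and that $S_t$ has little overhang. Constants $C$ depend only on $n$. Let
$$
\beta(t)=\int_{\Sigma_t}(1-\nu_z),\qquad\gamma(t)=\int_{\partial\Sigma_t}f\,(1-\nu_z),\qquad\kappa(t)=\int_{\partial\Sigma_t}f\,\mu_z.
$$
Recall that $\Delta z=0$, $\Delta\nu_z=-|h|^2\nu_z$, $|\nabla\nu_z|\leq|h|\,|\nabla z|$, and $|\nabla z|^2\leq2\,(1-\nu_z)$. For regular $t$, the divergence theorem and Lemma \ref{comparison} give
\begin{equation}\label{gamma kappa}
\gamma=n\,\beta-\int_{\Sigma_t}\langle\nabla u,\nabla\nu_z\rangle\leq n\,\beta+\sqrt{2\,\beta\,E}\qquad\text{and}\qquad|\kappa|=\left|\int_{\Sigma_t}\langle\nabla f,\nabla z\rangle\right|\leq\sqrt{2\,\beta\,E}.
\end{equation}
If $Z$ is a divergence-free vector field on $\R^{n+1}$ and $t<t'$, then
\begin{equation}\label{transport}
\int_{\Sigma_{t'}}\langle Z,\nu\rangle-\int_{\Sigma_t}\langle Z,\nu\rangle=-\int_{S_t\setminus S_{t'}}\langle Z,\nu(S)\rangle.
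\end{equation}
By \eqref{angle}, $s=\lambda\,\nu_z-\sigma\,\mu_z$ on $\partial\Sigma_t$. Taking $Z=e$ and using \eqref{dA} and \eqref{f boundary}, we obtain
\begin{equation}\label{beta}
\begin{aligned}
\beta(t')-\beta(t)&=\int_{S_t\setminus S_{t'}}(1-s)-\int_{(t,t']}(1-\lambda)\,dW\\
&=\int_t^{t'}(\lambda\,\gamma+\sigma\,\kappa)+\Rem_{t,t'}(1-s)-\int_{(t,t']}(1-\lambda)\,d\Lambda.
\end{aligned}
\end{equation}
We will use that $1-\lambda\leq\sigma^2=R^{2-2n}\leq R^{-n}$.

\begin{lem}\label{beta zero}
We have $\beta(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{divergence}, $W\to\infty$, and the first line of \eqref{beta} gives $\beta=o(W)$. By \eqref{dA} and \eqref{pinching}, $W=O(R^n)$. So $b=R^{-n}\beta$ tends to zero.

Let $t$ be large and regular. Then $w=(\nu_z/\varphi)_-$ vanishes on $\partial\Sigma_t$. Testing $\div(\varphi^2\,\nabla(\nu_z/\varphi))=0$ with $\eta^2w$ gives $\int\eta^2\varphi^2|\nabla w|^2\leq4\int|\nabla\eta|^2$. Hence $w=0$, that is, $\nu_z\geq0$. Consequently, $\gamma-n\,\beta=-\int_{\Sigma_t}u\,|h|^2\,\nu_z\geq0$. By \eqref{gamma kappa} and \eqref{beta}, for large $t$,
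$$
db\geq-\sigma\sqrt{2\,b\,R^{-n}E}\,dt-\sigma^2R^{-n}\,d\Lambda.
$$
We integrate to infinity and use the Cauchy--Schwarz inequality and $\int_t^\infty\sigma^2\leq C\,\sigma(t)^2$. This gives
$$
\sup_{[t,\infty)}b\leq C\,\sigma(t)^2\int_{(t,\infty)}R^{-n}\,d\Lambda=o(\sigma(t)^2).
$$
Thus $\beta=o(R^{2-n})$.
\end{proof}

The function $R^{2-n}$ is integrable only for $n\geq3$. For $n=2$, we need a better bound for $\kappa$.

\begin{lem}\label{two}
If $n=2$ and $t$ is regular, then $\kappa^2\leq\gamma\,\Lambda'$.
\end{lem}

\begin{proof}
In this case, $\Sigma_t$ is compact and $2\,|\nabla f|^2\leq|\mathring\nabla^2u|^2$. We have
$$
\Delta\log f\geq-\tfrac12|h|^2,\qquad\Delta\log\varphi\leq-|h|^2,\qquad\Delta\log(1-\nu_z)=-\tfrac12|h|^2\quad\text{where }\nu_z<1.
$$
So the smooth nonnegative function $w=(1-\nu_z)\,f/\varphi$ is subharmonic. As $u\leq0$, Green's formula and Lemma \ref{comparison} give
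$$
\int_{\Sigma_t}\frac f\varphi\,|\nabla z|^2\leq2\int_{\Sigma_t}w\leq\int_{\partial\Sigma_t}f\,w\leq\gamma.
$$
By \eqref{f interior}, \eqref{jacobi}, \eqref{f boundary}, and \eqref{defect},
$$
\int_{\Sigma_t}\frac\varphi f\,|\nabla f|^2\leq\int_{\Sigma_t}\varphi\,(\Delta f+|h|^2f)=\int_{\partial\Sigma_t}(\varphi\,\partial_\mu f-f\,\partial_\mu\varphi)\leq\Lambda'.
$$
The assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{tilt}
For every $t>0$,
$$
\beta(t)\leq\frac{C\,\delta}{\lambda(t)}\qquad\text{and}\qquad\int_{S_t}\Big(\frac{\lambda(t)}2-s\Big)_+\leq\frac{C\,\delta}{\lambda(t)^{3/2}}.
$$
\end{prop}

\begin{proof}
Let $\bar\beta=\sup_{[t,\infty)}\beta$, which is finite by Lemma \ref{beta zero}. By \eqref{pinching}, $\int_{(t,\infty)}R^{-n}\,d\Lambda\leq C\,\delta/\lambda(t)$. If $n\geq3$, then \eqref{gamma kappa} gives
$$
\int_t^\infty\sigma\,|\kappa|\leq\left(2\,\bar\beta\int_t^\infty R^{2-n}\int_t^\infty R^{-n}E\right)^{1/2}\leq\frac{\bar\beta}2+\frac{C\,\delta}{\lambda(t)}.
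$$
If $n=2$, we argue in this way for times less than $1$. For later times, we use instead that $\sigma\,|\kappa|\leq\lambda\,\gamma/2+C\,R^{-2}\Lambda'$ by Lemma \ref{two}. In either case, \eqref{beta} and Lemma \ref{beta zero} show that, for all $\tau\geq t$,
$$
\beta(\tau)+\frac12\int_\tau^\infty\lambda\,\gamma+\Rem_{\tau,\infty}(1-s)\leq\frac{\bar\beta}2+\frac{C\,\delta}{\lambda(t)}.
$$
Hence $\bar\beta$, $\int_t^\infty\lambda\,\gamma$, and $\Rem_{t,\infty}(1-s)$ are all at most $C\,\delta/\lambda(t)$.

On $\partial\Sigma_\tau$, we have $|\mu_z|\leq\sqrt{2\,(1-\nu_z)}\leq\lambda/2+(1-\nu_z)/\lambda$, and so $s\geq\lambda/2-2\,(1-\nu_z)/\lambda$. By Proposition \ref{monotonicity} and Lemma \ref{divergence},
$$
\int_{S_t}\Big(\frac{\lambda(t)}2-s\Big)_+\leq2\int_t^\infty\frac\gamma\lambda+\Rem_{t,\infty}(1-s).
$$
It remains to bound $\int_t^1\gamma/\lambda$ when $t<1$. By \eqref{gamma kappa}, the bound for $\beta$, and \eqref{pinching},
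\[
\int_t^1\frac\gamma\lambda\leq C\int_t^1\frac\delta{\tau^2}\,d\tau+C\left(\int_t^1\frac\delta{\tau^4}\,d\tau\int_t^1\tau\,E\,d\tau\right)^{1/2}\leq\frac{C\,\delta}{t^{3/2}}.\qedhere
\]
\end{proof}

\section{The flux estimate}

In this section, we bound a weighted area of $\partial\Sigma_t$ by the mass. We fix $T\geq2$ and a regular $t\in(0,T]$. From now on, constants $C$ depend only on $n$ and $T$. We write $\Sigma=\Sigma_t$, $F=F_t$, $b=\delta\,t^{-3/2}$, and $\Pi(y,z)=y$.

By Sard's theorem, almost every vertical line meets $\partial F$ transversely in finitely many points, all of them smooth. Let $V$ be the set of points of $\Sigma$ that are the highest point of $\partial F$ on such a line. This is the part of $\Sigma$ that is visible from above. Along such a line, the normal pointing into $F$ points up and down alternately. It points up at the highest and at the lowest point. Hence the signs at the points other than the highest one add up to zero, and the area formula gives $\int_{\Sigma\setminus V}\nu_z\leq\int_{S_t}s_-$. By Proposition \ref{tilt} and \eqref{gamma kappa},
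\begin{equation}\label{visible}
\beta+|\Sigma\setminus V|\leq C\,b\qquad\text{and}\qquad\gamma\leq C\,\big(b+\sqrt{b\,E}\big).
\end{equation}

Let $K=\R^{n+1}\setminus F$. For large $L$, the function
$$
v(y)=v_L(y)=\max\{z'-L\,|y-y'|:(y',z')\in K\}
$$
is $L$-Lipschitz and equals $\psi$ outside a compact set. The region above its graph is contained in $F$.

\begin{lem}\label{subsolution}
The distribution $\div\T v$ is a nonnegative measure of total mass $n\,\omega_n\,m$.
\end{lem}

\begin{proof}
Suppose that a smooth function $\phi$ touches $v$ from above. Then a translate of its graph touches $\partial F$ from inside $F$ at some point $x$. If $x\in S$, then $\div\T\phi\geq H(S)(x)\geq0$ at the point of contact. If $x\in M$, then $\partial F$ minimizes area near $x$ and its tangent cone lies in a half-space. So $x$ is a regular point, and again $\div\T\phi\geq0$. Thus $v$ is a viscosity subsolution.

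The quadratic sup-convolutions $v^j\geq v$ are semiconvex $L$-Lipschitz viscosity subsolutions that converge uniformly to $v$. They satisfy $\div\T v^j\geq0$ almost everywhere. By mollification and Fatou's lemma, they do so weakly. Testing with $\xi\,(v^j-v)$, where $\xi\geq0$ is a cutoff function, gives $\int\xi\,\langle\T v^j-\T v,Dv^j-Dv\rangle\leq o(1)$. So $Dv^j\to Dv$ in $L^2_{loc}$ and $\div\T v\geq0$. The total mass is determined by $v=\psi$ near infinity.
\end{proof}

\begin{lem}\label{shadow}
Let $\chi:\Sigma\to[0,1]$ be Lipschitz with compact support in $\{\nu_z\geq1/2\}$. The support may meet $\partial\Sigma$. Then
$$
\sigma\int_V\div\Big(\chi\,\nu_z^2\,\frac{\nabla u}f\Big)\leq n\,\omega_n\,m+\int_\Sigma|\nabla z|\,|\nabla\chi|.
$$
\end{lem}

\begin{proof}
Near the support of $\chi$, extend $\Sigma$ slightly across $S$ to a smooth hypersurface $\tilde\Sigma$ without boundary, so that $\tilde\Sigma\setminus\Sigma$ is disjoint from $\bar M$. Extend $\chi$ with values in $[0,1]$ and compact support in $\{\nu_z\geq1/4\}$. Extend $X=\nabla u/f$ to a tangent field with $|X|\leq1$. The function $d=v(y)-z$ is nonnegative on $\tilde\Sigma$ and positive on $\tilde\Sigma\setminus\Sigma$.

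Distinct points of the support of $\chi$ on one vertical line are a definite distance apart. For small $\tau>0$, the set $\{\chi>0,\ d<\tau\}$ is therefore the graph of a smooth function $w$ on an open set $G_\tau\subset\R^n$. We regard $\chi$, $\nu_z$, and $d=v-w$ as functions on $G_\tau$.

Let $\epsilon\in(0,\sigma)$. We claim that, if first $L$ is large and then $\tau$ is small,
\begin{equation}\label{jump}
\langle\T v-\lambda\,\T w,Dd\rangle\geq(\sigma-\epsilon)\,\nu_z\,|Dd|\qquad\text{almost everywhere in }G_\tau.
\end{equation}
Since $Dd=0$ almost everywhere on $\{d=0\}$, it suffices to consider a point $y$ where $d>0$ and $v$ is differentiable.

If the maximum that defines $v(y)$ is attained with $y'\neq y$, then $|Dv|=L$. Since $|\T w|^2+\nu_z^2=1$, we have $1-\lambda\,|\T w|\geq\sigma\,\nu_z$. This gives \eqref{jump} for large $L$.

Otherwise, $x'=(y,v(y))$ lies in $\partial F$. It lies above a point of the support of $\chi$, at a positive distance less than $\tau$. Near this support, $\partial F$ consists of the local graph $\Sigma$ and of $S_t$. By compactness, $x'\in S$ for small $\tau$, and its distance to $\partial\Sigma\cap\operatorname{spt}\chi$ tends to zero uniformly with $\tau$. The upward normal of the graph of $v$ at $x'$ is $-\nu(S)$. By \eqref{angle}, the angle $\vartheta$ between the upward normals of the two graphs satisfies $\cos\vartheta=\lambda+o(1)$. With $p_v=\sqrt{1+|Dv|^2}$ and $p_w=1/\nu_z$, we compute
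\begin{align*}
\langle\T v-\lambda\,\T w,Dd\rangle&=p_v\,(1-\lambda\cos\vartheta)+p_w\,(\lambda-\cos\vartheta)=(\sigma^2+o(1))\,p_v,\\
\nu_z\,|Dd|&\leq\nu_z\,|(-Dv,1)\wedge(-Dw,1)|=p_v\sin\vartheta=(\sigma+o(1))\,p_v.
\end{align*}
This proves \eqref{jump}.

The function $\xi=\chi\,(1-d/\tau)$ on $G_\tau$, extended by zero, is Lipschitz on $\R^n$ with values in $[0,1]$. By Lemma \ref{subsolution}, $-\int\langle\T v,D\xi\rangle\leq n\,\omega_n\,m$. Moreover, $\int\langle\T w,D\xi\rangle\to0$ as $\tau\to0$, because $\Sigma$ is minimal and the area of $\{\chi>0,\ d<\tau\}\setminus\Sigma$ tends to zero. Hence
$$
\frac1\tau\int_{G_\tau}\chi\,\langle\T v-\lambda\,\T w,Dd\rangle\leq n\,\omega_n\,m+\int_{G_\tau}|\T v-\lambda\,\T w|\,|D\chi|+o(1).
$$
As $\tau\to0$, the set $G_\tau$ shrinks to $\{\chi>0,\ d=0\}$, where $\T v=\T w$ almost everywhere. Since $|\T w|=|\nabla z|$ and $\nu_z\,|D\chi|\leq|\nabla\chi|$, the last integral is at most $\int_\Sigma|\nabla z|\,|\nabla\chi|+o(1)$. By \eqref{jump} and $|Dd|\geq|\nabla d|$, the left side is at least $\sigma-\epsilon$ times
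$$
\frac1\tau\int_{\tilde\Sigma\cap\{d<\tau\}}\chi\,\nu_z^2\,\langle\nabla d,X\rangle=\int_{\tilde\Sigma}\Big(1-\frac d\tau\Big)_+\div(\chi\,\nu_z^2\,X)\longrightarrow\int_{\{d=0\}}\div(\chi\,\nu_z^2\,X).
$$
The height of the top point of $K$ is a smooth function near each point of $\Pi(V)$, and it grows at most linearly. So, within the support of $\chi$ and up to a null set, $\{d=0\}$ increases to $V$ as $L\to\infty$. We let $L\to\infty$ and $\epsilon\to0$.
\end{proof}

\begin{prop}\label{flux}
We have
$$
\int_{\partial\Sigma}\min\{1,8\,f\}\leq n\,\omega_n\,R^{n-1}+C\,\big(b+\sqrt{b\,E}\big).
$$
\end{prop}

\begin{proof}
We apply Lemma \ref{shadow} to $\chi=\eta\,\min\{1,8f\}\,(2\,\nu_z-1)_+$. Since $\min\{1,8f\}\leq8f$,
$$
|\nabla\chi|\leq|\nabla\eta|+C\sqrt Q\qquad\text{and}\qquad|\div(\chi\,\nu_z^2\,\nabla u/f)|\leq|\nabla\eta|+C\,\big(1+\sqrt Q\big).
$$
We add the integral over $\Sigma\setminus V$, apply the divergence theorem, and let $\eta\to1$. By \eqref{visible} and Lemma \ref{comparison},
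$$
\sigma\int_{\partial\Sigma}\min\{1,8f\}\,(2\,\nu_z-1)_+\,\nu_z^2\leq n\,\omega_n\,m+C\,\big(b+\sqrt{b\,E}\big).
$$
The assertion follows from $(2\,\nu_z-1)_+\,\nu_z^2\geq1-4\,(1-\nu_z)$, the bound for $\gamma$ in \eqref{visible}, and $m\leq1+C\,b$.
\end{proof}

\section{Almost round capillary hypersurfaces}

In this section, we show that $\Sigma_t$ is close to a single horizontal disk. For $q\in\R^{n+1}$, let $\mathcal D_{t,q}=\{|y|\leq R(t),\ z=\zeta(t)\}+q$. For functions $g$ on $\R^{n+1}\times\mathbb S^n$ and vector fields $Z$ on $\R^{n+1}$, let
\begin{align*}
I_t(g)&=\int_{\partial\Sigma_t}f\,g(x,\nu(S)),&I_{t,q}(g)&=R^n\int_{\mathbb S^{n-1}}g\big((R\,\theta,\zeta)+q,\sigma\,\theta-\lambda\,e\big)\,d\theta,\\
\Psi_t(Z)&=\int_{\Sigma_t}\langle Z,\nu\rangle,&\Psi_{t,q}(Z)&=\int_{\mathcal D_{t,q}}\langle Z,e\rangle.
\end{align*}
We write $\|\cdot\|$ for the sum of the supremum norm and the Lipschitz constant. For regular $t\leq T$, let
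$$
N=E(t)+\frac\delta{t^2},\qquad\Theta=t^{1/4}N+N^{1+\frac1{2n}},\qquad\varepsilon(t)=(\Theta\,N)^{1/4}.
$$

\begin{prop}\label{round}
For every regular $t\in(0,T]$, there is $q(t)\in\R^{n+1}$ such that
$$
|I_t(g)-I_{t,q(t)}(g)|\leq C\,\varepsilon(t)\,\|g\|\qquad\text{and}\qquad|\Psi_t(Z)-\Psi_{t,q(t)}(Z)|\leq C\,\varepsilon(t)\,\|Z\|
$$
for all $g$ and $Z$.
\end{prop}

\begin{proof}
The left sides are at most $C\,\|g\|$ and $C\,\|Z\|$. We may thus assume that $N$ is small in terms of $n$ and $T$. Then $N^2\leq\Theta\leq C\,N$ and $N+\sqrt\Theta\leq C\,\varepsilon$. We scale $\Sigma=\Sigma_t$ by the factor $1/R(t)$ and keep the notation. Note that $\delta+b+\sqrt{b\,E}\leq C\,t^{1/4}N$. By \eqref{pinching}, \eqref{visible}, Proposition \ref{flux}, and Lemma \ref{comparison},
\begin{equation}\label{hypotheses}
\begin{gathered}
0\leq|\Sigma|-\omega_n\leq C\,\Theta,\qquad|\Sigma\setminus V|+\int_\Sigma|\nu-e|^2+\int_{\partial\Sigma}f\,|\nu-e|^2\leq C\,\Theta,\\
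\int_{\partial\Sigma}\min\{1,8f\}\leq n\,\omega_n+C\,\Theta,\qquad\int_\Sigma Q\leq C\,N.
\end{gathered}
\end{equation}

\emph{Step 1: We remove the part where $f$ is small.} For $\tau\in(1/8,1/2)$, let $U_\tau=\{f>\tau\}$ and $\ell(\tau)=\mathcal H^{n-1}(\{f=\tau\})$. For almost every $\tau$, the divergence theorem for $\nabla u$ gives
$$
\left|\,n\,|\Sigma\setminus U_\tau|-\int_{\partial\Sigma\setminus U_\tau}f\,\right|\leq\frac{\ell(\tau)}2.
$$
The function $\min\{1,8f\}$ equals $1$ on $U_\tau$ and is at least $2f$ elsewhere. Hence
$$
|\partial U_\tau|+2\,n\,|\Sigma\setminus U_\tau|\leq n\,\omega_n+C\,\Theta+2\,\ell(\tau).
$$
By \eqref{iso}, $|\partial U_\tau|\geq n\,\omega_n-n\,|\Sigma\setminus U_\tau|$. It follows that
\begin{equation}\label{small f}
|\Sigma\setminus U_\tau|+\int_{\partial\Sigma\setminus U_\tau}f+\big||\partial U_\tau|-n\,\omega_n\big|\leq C\,(\Theta+\ell(\tau)).
\end{equation}
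We multiply by $1/2-\tau$ and integrate. By the coarea formula, $\mathcal I=\int_\Sigma\min\{3/8,(1/2-f)_+\}^2$ satisfies $\mathcal I\leq C\,\Theta+C\sqrt{\mathcal I\,N}$. Thus $|\{f<4/9\}|\leq C\,N$.

By the coarea formula again, there are $\tau_1\in(1/8,1/4)$ and $\tau_2\in(1/3,4/9)$ with $\ell(\tau_i)\leq C\,N$. By \eqref{small f}, the boundary of $\{\tau_1<f<\tau_2\}$ has measure at most $C\,N$. By \eqref{iso}, this set has area at most $C\,N^{1+1/n}$. So there is $\tau\in(1/4,1/3)$ with $\ell(\tau)\leq C\,N^{1+1/(2n)}$. The set $U=U_\tau$ satisfies
\begin{equation}\label{U}
|\Sigma\setminus U|+|\partial U\setminus\partial\Sigma|+\int_{\partial\Sigma\setminus U}f+\big||\partial U|-n\,\omega_n\big|\leq C\,\Theta.
\end{equation}

\emph{Step 2: A Poincar\'e inequality.} The idea of this step is taken from \cite[\S3]{FiMP}. Let $O\subset U$ with $|O|\leq|U|/2$. We apply \eqref{iso} to $O$ and to $U\setminus O$ and add. By concavity and \eqref{U},
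$$
|O|^{\frac{n-1}n}\leq C\,\big(|\partial O\setminus\partial U|+\Theta\big).
$$
Let $w$ be a smooth function with median $\bar w$ on $U$, and let $\hat w=\min\{1,|w-\bar w|\}$. We apply this inequality to the sets $\{\pm(w-\bar w)>\tau\}$, multiply by $\tau$, and integrate over $(0,1)$. This gives $\|\hat w^2\|_{L^{n/(n-1)}(U)}\leq C\int_U\hat w\,|\nabla w|+C\,\Theta$, and therefore
\begin{equation}\label{poincare}
\|\hat w^2\|_{L^{n/(n-1)}(U)}\leq C\int_U|\nabla w|^2+C\,\Theta.
\end{equation}
In particular, after a vertical translation,
\begin{equation}\label{height}
\int_\Sigma\min\{1,z^2\}\leq C\,\Theta.
\end{equation}

\emph{Step 3: We locate the center.} The current $\Pi_\#U$ is an integer-valued function on $\R^n$ with total variation at most $|\partial U|$. The set $P$ where it is positive has perimeter at most $|\partial U|$. Outside $\Pi(\Sigma\setminus(U\cap V))$, it agrees with $\Pi(V)$. By \eqref{hypotheses} and \eqref{U},
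\begin{equation}\label{projection}
\left|\int_Uw\circ\Pi-\int_Pw\right|\leq C\,\Theta\,\sup|w|
\end{equation}
for all bounded Borel functions $w$. So $|P|=\omega_n+O(\Theta)$ and $|\partial^*P|=n\,\omega_n+O(\Theta)$. We translate horizontally so that the center in Theorem \ref{fusco} is the origin. With $B$ the unit ball of $\R^n$, we have $\int_B(n-1)/|y|=n\,\omega_n$. Hence Theorem \ref{fusco} gives
\begin{equation}\label{P}
|P\triangle B|^2+\int_{P\triangle B}\Big|1-\frac1{|y|}\Big|\leq C\,\Theta.
\end{equation}
Let $\xi=2\,x/(1+|x|^2)$ and $\Phi(\tau)=2\,n/(1+\tau)-4\,\tau/(1+\tau)^2$. On $\Sigma$,
$$
\div\xi\geq\Phi(|x|^2)\geq\Phi(|y|^2)-C\min\{1,z^2\}.
$$
Also, $\int_B\Phi(|y|^2)=n\,\omega_n$ and $|\Phi(|y|^2)-\Phi(1)|\leq C\,\big|1-1/|y|\big|$. By \eqref{height}, \eqref{projection}, and \eqref{P}, we conclude that $\int_U\div\xi\geq n\,\omega_n-C\,\Theta$. Writing $\mu$ for the co-normal on all of $\partial U$, we obtain
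\begin{equation}\label{x mu}
\int_{\partial U}\min\{1,|x-\mu|^2\}\leq C\int_{\partial U}\frac{|x-\mu|^2}{1+|x|^2}=C\int_{\partial U}\big(1-\langle\xi,\mu\rangle\big)\leq C\,\Theta.
\end{equation}

\emph{Step 4: A first estimate for $f$.} Let $Y=x-\nabla u$. For tangent vectors $X$,
\begin{equation}\label{dY}
D_XY=-\mathring\nabla^2u(X)+h(X,\nabla u)\,\nu.
\end{equation}
So $|\nabla Y|^2\leq Q$ and $\div Y=0$. Let $\bar f$ and $\bar Y$ be the componentwise medians on $U$. By Theorem \ref{brendle}, $\int|\nabla u|^2=n\int|u|\leq C\int|\nabla u|$. Hence $\int f^2\leq C$ and $\bar f\leq C$. Let $G=\min\{1,|f-\bar f|+|Y-\bar Y|\}$. We have
\begin{equation}\label{G}
\int_\Sigma G^2\leq C\,N,\qquad\int_\Sigma G^4\leq C\,\Theta,\qquad\int_{\partial\Sigma}f\,G^2\leq C\,N.
\end{equation}
The first two bounds follow from \eqref{poincare} and \eqref{U}, as $G^4\leq G^{2n/(n-1)}$. The third follows from the divergence theorem for $G^2\,\nabla u$, as $|\nabla u|\leq C$ where $G<1$.

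On $\partial\Sigma$, we have $x-\mu=Y+(f-1)\,\mu$. So \eqref{U}, \eqref{x mu}, and \eqref{G} give
$$
\int_{\partial U}\min\{1,|\bar Y+(\bar f-1)\,\mu|^2\}\leq C\,N.
$$
Since $N$ is small, this forces $|\bar Y|\leq C$, and we may drop the minimum. As $\int_{\partial U}\mu=0$, it follows that $|\bar Y|^2+|\bar f-1|^2\leq C\,N$. Therefore \eqref{G} also holds for $G=\min\{1,|f-1|+|Y|\}$. We use this function from now on.

\emph{Step 5: A Rellich identity improves this estimate.} Let $\Xi=|Y|^2\,\nabla u-2\,\langle Y,\nabla u\rangle\,Y$, and let $Y^\top$ be the tangential part of $Y$. By \eqref{dY},
$$
\div\Xi=n\,|Y|^2-2\,|Y^\top|^2+2\,h(\nabla u,\nabla u)\,\langle x,\nu\rangle+2\,\langle Y,D_{Y^\top}Y\rangle.
$$
Where $G<1$, we have $f\leq2$, $|x|\leq3$, and $|\langle x,\nu\rangle|\leq|z|+3\,|\nu-e|$. Since $n\geq2$,
$$
\div((1-G)\,\Xi)\geq-C\sqrt Q\,\big(G^2+\min\{1,|z|\}+|\nu-e|\big).
$$
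By \eqref{hypotheses}, \eqref{height}, and \eqref{G}, the integral of the right side is at least $-C\sqrt{N\,\Theta}=-C\,\varepsilon^2$. On $\partial\Sigma$,
$$
\langle\Xi,\mu\rangle=f\,\big(|Y|^2-2\,\langle Y,\mu\rangle^2\big)\leq f\,\big(|x-\mu|^2-\tfrac12\,(f-1)^2\big).
$$
With \eqref{U} and \eqref{x mu}, this yields $\int_{\partial\Sigma}(1-G)\,f\,(f-1)^2\leq C\,\varepsilon^2$. By \eqref{G}, the integral of $f$ over $\partial\Sigma\cap\{G\geq1/2\}$ is at most $C\,N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{boundary close}
\int_{\partial\Sigma}f\,\min\{1,|x-\mu|+|f-1|+|\nu-e|\}\leq C\,\varepsilon.
\end{equation}

\emph{Step 6: Conclusion.} We may assume that $g$ is smooth and that $\|g\|,\|Z\|\leq1$. Let $X$ be a smooth vector field on $\R^n$ with $\|X\|\leq C$ and $X(\theta)=g((\theta,0),\sigma\,\theta-\lambda\,e)\,\theta$ for $\theta\in\mathbb S^{n-1}$. On $\partial\Sigma\cap U$, we have $f\geq1/4$. There, by \eqref{angle}, the difference between $f\,g(x,\nu(S))$ and $\langle X\circ\Pi,\mu\rangle$ is at most $C$ times the integrand in \eqref{boundary close}. Using also \eqref{hypotheses}, \eqref{U}, \eqref{projection}, and \eqref{P}, we see that each of the integrals
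$$
\int_{\partial\Sigma}f\,g(x,\nu(S)),\qquad\int_U\div(X\circ\Pi),\qquad\int_P\div X,\qquad\int_B\div X
$$
differs from the next by at most $C\,\varepsilon$. The last one equals $\int_{\mathbb S^{n-1}}g((\theta,0),\sigma\,\theta-\lambda\,e)\,d\theta$. In the same way, using \eqref{height},
$$
\int_\Sigma\langle Z,\nu\rangle=\int_B\langle Z(y,0),e\rangle\,dy+O\big(\sqrt\Theta\big).
$$
We undo the translation and the scaling to obtain the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

It remains to align the disks from Proposition \ref{round} and to integrate in $t$.

\begin{proof}[Proof of Theorem \ref{main}]
Choosing $q$ high above $S$, we see that $\alpha_\rho\leq\rho\,|\Cat\cap B_\rho|$. So \eqref{main inequality} holds with a small $c$ if $m^{n/(n-1)}>2$. In view of Proposition \ref{limit}, it suffices to prove that $\alpha_\rho\leq C\sqrt\delta$ whenever $\delta\in(0,1]$ and $m^{n/(n-1)}\leq1+\delta$. Choose $T=T(n,\rho)\geq2$ with $R(T)\geq2\,\rho$, and let $t_0=\sqrt\delta$. We use the admissible set $F_{t_0}$. By \eqref{pinching},
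\begin{equation}\label{t0}
|\Sigma_{t_0}|\leq(1+C\,\delta)\,\omega_n\qquad\text{and}\qquad\Lambda(T)-\Lambda(t_0)\leq C\sqrt\delta.
\end{equation}

By \eqref{pinching}, the integral of $N$ over $[\tau,2\tau]\cap(0,T]$ is at most $C\,\delta/\tau$. We have $\varepsilon\leq t^{1/16}N^{1/2}+N^{1/2+1/(8n)}$. By H\"older's inequality, the integral of $\varepsilon$ over the same interval is at most
$$
C\sqrt\delta\,\Big(\tau^{1/16}+(\delta/\tau^2)^{1/(8n)}\Big).
$$
Summing over $\tau=2^j\,t_0\leq T$, $j\geq0$, we obtain
\begin{equation}\label{epsilon}
\int_{t_0}^T\varepsilon\leq C\sqrt\delta.
\end{equation}
Choose a regular $t_1\in[1,2]$ with $\varepsilon(t_1)\leq C\sqrt\delta$, and translate $S$ so that $q(t_1)=0$. These choices can be made independently of $\rho$. The function
$$
\mathcal E(t)=\sup\{|I_t(g)-I_{t,0}(g)|:\|g\|\leq1\}
$$
is bounded and right-continuous on $[t_0,T]$. By Proposition \ref{round}, for regular $t$,
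\begin{equation}\label{gronwall one}
\mathcal E(t)\leq C\,\varepsilon(t)+C\min\{1,|q(t)|\}.
\end{equation}

Let $Z$ be divergence-free with $\|Z\|\leq1$, and let $g(x,\nu)=-\langle Z(x),\nu\rangle$. By \eqref{transport}, Proposition \ref{monotonicity}, and \eqref{t0},
$$
\Psi_t(Z)-\Psi_{t_1}(Z)=\int_{t_1}^tI_\tau(g)\,d\tau+O\big(\sqrt\delta\big)\qquad\text{for all }t\in[t_0,T].
$$
The same identity holds without error for $\Psi_{t,0}$ and $I_{\tau,0}$. Therefore
\begin{equation}\label{gronwall two}
|\Psi_t(Z)-\Psi_{t,0}(Z)|\leq C\sqrt\delta+C\left|\int_{t_1}^t\mathcal E\right|.
\end{equation}

Next, we claim that
\begin{equation}\label{gronwall three}
\min\{1,|q|\}\leq C\sup\{|\Psi_{t,q}(Z)-\Psi_{t,0}(Z)|:\div Z=0\text{ and }\|Z\|\leq1\}.
\end{equation}
By cutting off a primitive, we can make a divergence-free field compactly supported without changing it on a given ball. If $|q|$ is large, we use a compactly supported field that equals $e$ on $\mathcal D_{t,0}$. Otherwise, we use the fields $y_i\,e$ and $(-y/n,z)$, cut off outside a large ball. For these, the differences are $\omega_nR^n$ times the components of $q$. This proves \eqref{gronwall three}.

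Combining \eqref{gronwall one}, \eqref{gronwall two}, \eqref{gronwall three}, and Proposition \ref{round}, we find
$$
\mathcal E(t)\leq C\,\varepsilon(t)+C\sqrt\delta+C\left|\int_{t_1}^t\mathcal E\right|
$$
for almost every $t\in[t_0,T]$. By Gronwall's inequality and \eqref{epsilon}, $\int_{t_0}^T\mathcal E\leq C\sqrt\delta$.

Now let $g$ be as in the definition of $d_\rho$. Then $\int_\Cat g=\int_0^TI_{t,0}(g)\,dt$, and the interval $[0,t_0]$ contributes $O(\sqrt\delta)$. By Proposition \ref{monotonicity} and \eqref{t0},
$$
\left|\int_{S_{t_0}\setminus S_T}g(x,\nu(S))-\int_\Cat g(x,\nu(\Cat))\right|\leq C\sqrt\delta.
$$
To estimate the contribution of $S_T$, let $\xi=\min\{1,(2-|y|/\rho)_+\}$. The field $Z=\xi\,e$ is divergence-free. By the divergence theorem in $F_T$, $R(T)\geq2\,\rho$, and \eqref{gronwall two},
$$
\int_{S_T}\xi\,s=\int_{\R^n}\xi-\Psi_T(Z)=\Psi_{T,0}(Z)-\Psi_T(Z)\leq C\sqrt\delta.
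$$
Since $\lambda(T)\geq1/2$, we have $1\leq4\,s+4\,(\lambda(T)/2-s)_+$. So Proposition \ref{tilt} gives $|S_T\cap B_\rho|\leq C\sqrt\delta$. Thus $d_\rho(S_{t_0},\Cat)\leq C\sqrt\delta$. Together with \eqref{t0}, this proves \eqref{main inequality}.

Finally, suppose that $m=1$. Then we may let $\delta\to0$. The translations used above stay bounded, because the $\Sigma_t$ with $t\in[1,2]$ lie in a bounded set. After a translation, $\bigcup_{t>0}S_t$ therefore agrees with $\Cat$ up to a null set. In particular, $\Cat\subset S'$. By Proposition \ref{tilt}, $\nu=e$ on every $\Sigma_t$. Let $w$ be the difference of the indicator functions of $\bigcup_{t>0}F_t$ and of the solid half-catenoid. It follows that the horizontal derivatives of $w$ vanish and that its vertical derivative is a finite measure. Hence $w$ is constant. The two sets overlap, so $w=0$. This completes the proof.
\end{proof}

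\section{Proof of Theorem \ref{optimal}}

In this section, we perturb the catenoid by a decaying Jacobi field and restore mean convexity at second order.

\begin{proof}[Proof of Theorem \ref{optimal}]
We extend \eqref{catenoid} to $t\geq-1$. The Jacobi operator of the catenoid is
$$
\mathcal L=R^{-2}\big(\partial_t^2+(n-2)\,\lambda\,\partial_t+\Delta^{\mathbb S^{n-1}}+n\,(n-1)\,\sigma^2\big).
$$
For $J=j(t)\,\theta_1\theta_2$, the equation $\mathcal LJ=0$ is an ordinary differential equation whose coefficients converge exponentially. Its characteristic roots at infinity are $2$ and $-n$. So there is a solution $J\neq0$ that is $O(R^{-n})$ along with its derivatives. Let $w=w(t)$ solve $\mathcal Lw=-R^{-n-1}$, that is,
$$
(R^{n-2}\,w')'+n\,(n-1)\,R^{-n}\,w=-R^{-1}.
$$
Then $w=O(1+|t|)$ and $w',w''=O(R^{2-n})$.

Let $\phi=\epsilon\,J+K\,\epsilon^2\,w$, where $K\geq1$ and $K\,\epsilon\leq1$. With $h$ the second fundamental form of the catenoid and constants independent of $K$,
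$$
|h|\,|\phi|+|\nabla\phi|\leq C\,\epsilon\,R^{1-n}\qquad\text{and}\qquad|\nabla h|\,|\phi|+|\nabla^2\phi|\leq C\,\epsilon\,R^{-n}.
$$
The normal graph of $\phi$ thus has mean curvature
$$
-\mathcal L\phi+O(\epsilon^2R^{1-2n})=K\,\epsilon^2R^{-n-1}+O(\epsilon^2R^{1-2n}).
$$
We fix $K$ so large that this is positive. We close the graph off near $t=-1$ by a compact cap and obtain a hypersurface $S_\epsilon$ with one end, which is asymptotically flat. The flux through $\{t=0\}$ is $n\,\omega_n+O(\epsilon^2)$, since $\theta_1\theta_2$ has mean zero. The integral of the mean curvature over $\{t\geq0\}$ is $O(\epsilon^2)$. Hence $m=1+O(\epsilon^2)$.

On the unit disk, the Laplacian with boundary operator $\partial_\mu+n-1$ is invertible. By \eqref{linearized} and the implicit function theorem, $S_\epsilon$ has a horizon $D_\epsilon$ within $O(\epsilon)$ of this disk. Since $R\geq1+t^2/2$, the distance of the graph from the axis satisfies
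$$
R+\sigma\,\phi\geq1+\epsilon\,J(0,\theta)-C\,\epsilon^2.
$$
The region $\{|y|<1+\epsilon\,J(0,y/|y|)-C\,\epsilon^2\}$ has area $\omega_n+O(\epsilon^2)$. The upward vertical rays over this region that start just below $D_\epsilon$ stay in $M$. Almost all of them meet $\Sigma(F)$ for each admissible $F$. So $a\geq\omega_n-C\,\epsilon^2$. Together with $r_S^{n-1}\leq m$, this gives $r_S=1+O(\epsilon^2)$ and $m\leq r_S^{n-1}(1+C\,\epsilon^2)$.

Note that $\alpha_\rho\geq\alpha_2$. Suppose that $\alpha_2=o(\epsilon)$ along a sequence $\epsilon\to0$, and let $q_\epsilon$ be corresponding translations. Let $\Gamma_\epsilon=(S_\epsilon'-q_\epsilon)/r_S$. The test function $g=\min\{\operatorname{dist}(x,\Gamma_\epsilon),(2-|x|)_+\}$ vanishes on $\Gamma_\epsilon$, so $\int_\Cat g=o(\epsilon)$. Neither a hyperplane nor a nontrivial translate of $\Cat$ contains $\Cat\cap B_2$. Hence $q_\epsilon\to0$. On a rotationally symmetric compact annulus in the interior of $\Cat\cap B_2$, we then have
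$$
\int\big|\epsilon\,J-\langle q_\epsilon,\nu(\Cat)\rangle\big|=o(\epsilon+|q_\epsilon|).
$$
This is impossible, because $J$ is a spherical harmonic of degree two in $\theta$, while the components of $\nu(\Cat)$ have degree at most one.
\end{proof}

\appendix

\section{Results from the literature}\label{appendix}

We state here the four results on which the proof relies. In the first two, $M\subset\R^{n+1}$ is an open set with smooth boundary $S$.

\begin{thm}[{\cite{DPM} and \cite[Theorem 1.1]{CEL}}]\label{regularity}
Let $|\lambda|<1$, and let $F\subset M$ locally minimize $|\partial^*F\cap M|+\lambda\,|\partial^*F\cap S|$. Away from a closed set of Hausdorff dimension at most $n-4$, which is empty if $n\leq3$, the closure of $\partial^*F\cap M$ is a smooth minimal hypersurface that meets $S$ exactly along its boundary and satisfies \eqref{angle}. If minimizers in a fixed open set, with parameters tending to $\lambda$, converge to $F$ in measure, then the convergence is smooth near each regular point.
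\end{thm}

The last statement is the usual consequence of the compactness and $\varepsilon$-regularity theorems in \cite{DPM}, their interior counterparts, and the Schauder estimates.

\begin{thm}[\cite{SW,White}]\label{white}
Suppose that an $n$-varifold in $\bar M$ has nonnegative first variation for all compactly supported vector fields that point weakly into $M$ along $S$. If its support contains a point of $S$ near which $H(S)\geq0$, then it contains a neighborhood of this point in $S$.
\end{thm}

\begin{thm}[\cite{Brendle}]\label{brendle}
Let $\Sigma\subset\R^{n+1}$ be a compact minimal hypersurface with boundary, and let $w\geq0$ be Lipschitz. Then
$$
\int_\Sigma|\nabla w|+\int_{\partial\Sigma}w\geq n\,\omega_n^{1/n}\,\|w\|_{L^{n/(n-1)}(\Sigma)}.
$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{FJ}}]\label{fusco}
Let $P\subset\R^n$ have finite perimeter and volume $\omega_n\,r^n$. There is $p\in\R^n$ such that
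$$
\frac{|P\triangle B_r(p)|^2}{r^{n+1}}+|\partial^*P|-\int_P\frac{n-1}{|y-p|}\,dy\leq C(n)\,\big(|\partial^*P|-n\,\omega_n\,r^{n-1}\big).
$$
\end{thm}

By the divergence theorem, the second and third terms on the left add up to $\frac12\int_{\partial^*P}\big|\nu_P-\frac{y-p}{|y-p|}\big|^2$. This is the form used in \cite{FJ}.

\end{document}
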